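\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\diam}{diam}

\title[The nonsymmetric nonlocal Dirichlet problem]
{A short proof of well-posedness for the nonsymmetric nonlocal Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

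\begin{document}

\begin{abstract}
Felsinger, Kassmann and Voigt proved that the Dirichlet problem is uniquely
solvable for a class of nonlocal operators whose bilinear forms need be neither
symmetric nor coercive. The hard part of their theorem is a weak maximum
principle. We obtain it by testing with a single truncation and applying the
Cauchy--Schwarz inequality once, and we deduce the full theorem. The same
estimate shows exactly how far their pointwise bound on the antisymmetric part
of the kernel can be relaxed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be open and bounded, and let $b$ be a bounded vector
field. The classical problem
\[
 -\Delta u+b\cdot\nabla u=f\quad\text{in }\Omega,\qquad
 u=g\quad\text{on }\partial\Omega
\]
is uniquely solvable, although its bilinear form may fail to be coercive. By the
Fredholm alternative this comes down to the weak maximum principle, which has a
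well-known short proof \cite[Theorem 8.1]{GT}. Suppose that a subsolution
$u\in H^1_0(\Omega)$ has essential supremum $M>0$, and test with $v=(u-t)^+$ for
$0<t<M$. The drift acts only where $\nabla v\neq0$, and so
\begin{equation}\label{eq:local}
 \|\nabla v\|_{L^2(\Omega)}\le \|b\|_\infty\,\|v\|_{L^2(\{t<u<M\})}.
\end{equation}
The measure of $\{t<u<M\}$ tends to zero as $t\nearrow M$. Hence
\eqref{eq:local} is impossible for $t$ near $M$.

The purpose of this note is to show that this argument also works for the problem
\begin{equation}\label{eq:D}\tag{D}
 \cL u=f\quad\text{in }\Omega,\qquad u=g\quad\text{on }\complement\Omega,
\end{equation}
where
\[
 \cL u(x)=\operatorname{p.v.}\int_{\R^d}\bigl(u(x)-u(y)\bigr)k(x,y)\dd y
\]
and $k\colon\R^d\times\R^d\to[0,\infty]$ is measurable. We write $k=k_s+k_a$ with
\[
 k_s(x,y)=\tfrac12\bigl(k(x,y)+k(y,x)\bigr),\qquad
 k_a(x,y)=\tfrac12\bigl(k(x,y)-k(y,x)\bigr).
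\]
The part $k_a$ plays the role of the drift. Our standing assumption is
\begin{equation}\label{eq:L}\tag{L}
 \Bigl(x\mapsto\int_{\R^d}\bigl(1\wedge|x-y|^2\bigr)k_s(x,y)\dd y\Bigr)
 \in L^1_{\mathrm{loc}}(\R^d).
\end{equation}
In particular, $k$ is finite almost everywhere.

Felsinger, Kassmann and Voigt \cite{FKV} developed the Hilbert space theory of
\eqref{eq:D}. Their main result, \cite[Theorem 4.4]{FKV}, gives existence,
uniqueness and an energy estimate without coercivity. It rests on the weak
maximum principle \cite[Theorem 4.1]{FKV}. We reprove both under the original
hypotheses, as Theorems \ref{thm:fredholm} and \ref{thm:max} below. The coercive
and parabolic cases, which \cite{FKV} treats by theorems of Lax--Milgram type,
are not our subject.

The maximum principle is proved in \cite{FKV} in two stages. In the first,
truncations and the Sobolev inequality show that the set $\{u=M\}$ has positive
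measure. This is not yet a contradiction, because the points of that set still
interact with all other points. The second stage therefore normalizes $M=1$,
tests with regularizations of $u^+/(1-u^+)$, and bounds $\log(1-u^+)$. It needs
a separate algebraic lemma, a logarithmic inequality, the Sobolev inequality
again, and a passage to the limit.

We avoid the second stage altogether. We integrate only over pairs with
$u(x)>u(y)$, and we arrange that the remaining drift term contains the test
function only at the \emph{lower} point $y$. The lower point of a pair never
lies in $\{u=M\}$. This gives the exact analogue of \eqref{eq:local}, and the
proof ends as in the local case. We also need no Sobolev inequality, no
G{\aa}rding inequality and no auxiliary coercive problem. No result of \cite{FKV}
is used. Apart from basic measure theory and Hilbert space theory, our only tool
is the Fredholm alternative: if $K$ is a compact operator on a Hilbert space and
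$I+K$ is injective, then $I+K$ is invertible \cite[Theorem 6.6]{Br}.

We turn to earlier work. The setting, and the reduction of existence to a maximum
principle, are those of \cite{FKV}. The shrinking-set argument is the one in
\cite{GT}. Forms of the present type were studied by Fukushima and Uemura
\cite{FU} and by Schilling and Wang \cite{SW}, from whom condition \eqref{eq:K}
below originates. The closest technique is that of Kassmann and Weidner
\cite{KW1,KW2}. In their Caccioppoli estimates they likewise distinguish pairs by
the order of $u(x)$ and $u(y)$, and they pair $k_a$ with the minimum of two
values. We therefore claim no novelty for the algebra in Lemma \ref{lem:ordered}.
Our point is that it removes the level set $\{u=M\}$ from the estimate, which we
have not seen used in this problem. For weak maximum principles with symmetric
kernels see \cite{Ru,GH,FHV}. For bounded nonsymmetric kernels, the strong
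maximum principle is characterized in \cite{CMS} by irreducibility, a condition
akin to the one in our last section.

Section \ref{sec:setup} sets up the problem and proves two lemmas. Section
\ref{sec:main} proves the two theorems. Section \ref{sec:examples} is a
supplement which is not needed for these proofs. It answers the question, raised
in \cite[Remark 4.2]{FKV}, of a simple substitute for the pointwise bound on
$k_a$.

\section{Function spaces and variational solutions}\label{sec:setup}

Double integrals are taken with respect to $\dd y\dd x$, and over
$\R^d\times\R^d$ unless a domain is shown. Kernels are evaluated at $(x,y)$. We
write $\delta u=u(x)-u(y)$, and $\|\cdot\|$ denotes the norm of $L^2(\R^d)$.
Functions in $L^2(\Omega)$ are extended by zero.

\subsection{Function spaces}

For measurable $u\colon\R^d\to\R$ put
\[
 [u]^2=\iint(\delta u)^2k_s,\qquad
 [u]_\Omega^2=\iint_{\Omega\times\R^d}(\delta u)^2k_s .
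\]

\begin{defi}
Let $V$ be the space of all $u$ with $u|_\Omega\in L^2(\Omega)$ and
$[u]_\Omega<\infty$. Let $H$ be the subspace of those $u\in V$ which vanish a.e.\
on $\complement\Omega$, with the norm $(\|u\|^2+[u]^2)^{1/2}$. The norm of the
dual space $H^*$ is denoted by $\|\cdot\|_*$.
\end{defi}

These are the spaces $V(\Omega;k)$ and $H_\Omega(\R^d;k)$ of \cite{FKV}. For
$u\in H$, the symmetry of $k_s$ gives $[u]_\Omega^2\le[u]^2\le2[u]_\Omega^2$. The
map $u\mapsto(u,k_s^{1/2}\delta u)$ is an isometry from $H$ into
$L^2(\Omega)\times L^2(\R^{2d})$. Its range is closed, since $L^2$-convergent
sequences have a.e.\ convergent subsequences. Thus $H$ is a Hilbert space.

\subsection{Variational formulation of the Dirichlet problem}

We assume that, for some $A>0$,
\begin{equation}\label{eq:K}\tag{K}
 \sup_{x\in\R^d}\int_{\{k_s(x,\cdot)\neq0\}}\frac{k_a^2(x,y)}{k_s(x,y)}\dd y\le A .
\end{equation}
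Let $u\in V$, $w\in L^2(\Omega)$ and $\varphi\in H$. By symmetry and the
Cauchy--Schwarz inequality,
\begin{gather}
 \iint|\delta u|\,|w(y)|\,|k_a|=\iint|\delta u|\,|w(x)|\,|k_a|
 \le\sqrt A\,[u]_\Omega\,\|w\|,\label{eq:csa}\\
 \frac12\iint|\delta u\,\delta\varphi|\,k_s
 \le\iint_{\Omega\times\R^d}|\delta u\,\delta\varphi|\,k_s
 \le[u]_\Omega\,[\varphi].\label{eq:css}
\end{gather}
Hence the integrals in
\begin{equation}\label{eq:form}
 \cE(u,\varphi)=\frac12\iint\delta u\,\delta\varphi\,k_s
 +\iint\delta u\,\varphi(x)\,k_a
\end{equation}
converge absolutely, and $\cE(u,\cdot)\in H^*$. This is the form $\cE^k$ of
\cite{FKV}, where the formal expression $\iint\delta u\,\varphi(x)\,k$ is
evaluated by the same splitting.

\begin{defi}
Given $f\in H^*$ and $g\in V$, a solution of \eqref{eq:D} is a function $u\in V$
such that $u-g\in H$ and $\cE(u,\varphi)=\langle f,\varphi\rangle$ for all
$\varphi\in H$.
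\end{defi}

The following way of writing the form is the key to our proof.

\begin{lem}\label{lem:ordered}
Assume \eqref{eq:L} and \eqref{eq:K}. Let $u\in V$, $\varphi\in H$ and
$P=\{(x,y):u(x)>u(y)\}$. Then
\[
 \cE(u,\varphi)=\iint_P\delta u\,\delta\varphi\,k
 +2\iint_P\delta u\,\varphi(y)\,k_a .
\]
\end{lem}

\begin{proof}
The integrands in \eqref{eq:form} vanish where $u(x)=u(y)$. We may therefore add
their values at $(x,y)$ and at $(y,x)$ and integrate over $P$. The sum is
\[
 \delta u\,\bigl(\delta\varphi\,k_s+(\varphi(x)+\varphi(y))\,k_a\bigr)
 =\delta u\,\bigl(\delta\varphi\,k+2\varphi(y)\,k_a\bigr).
\]
The last term is integrable by \eqref{eq:csa}.
\end{proof}

\subsection{Poincar\'e--Friedrichs inequality and compactness}

The next hypothesis is that there are $\alpha\in(0,2)$ and $\lambda>0$ with
\begin{equation}\label{eq:E}\tag{E$_\alpha$}
 [u]^2\ge\lambda\,\alpha(2-\alpha)\iint\frac{(\delta u)^2}{|x-y|^{d+\alpha}}
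 \qquad\text{for all }u\in L^2(\R^d).
\end{equation}
We need three standard consequences. For completeness we prove them, by the
averaging argument familiar from the Kolmogorov--Riesz theorem.

\begin{lem}\label{lem:compact}
Assume \eqref{eq:L} and \eqref{eq:E}.
\begin{enumerate}
\item[(i)] There is $C_P>0$ such that $\|v\|^2\le C_P[v]^2$ for all $v\in H$.
\item[(ii)] For every $\eps>0$ there is $\eta>0$ such that
$\|v\|_{L^2(S)}\le\eps[v]$ for all $v\in H$ and all measurable $S\subset\Omega$
with $|S|\le\eta$.
\item[(iii)] The embedding $J\colon H\to L^2(\Omega)$ is compact.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m_rv(x)$ be the mean of $v$ over $B_r(x)$. By Jensen's inequality and
\eqref{eq:E},
\begin{equation}\label{eq:mean}
 \|v-m_rv\|^2\le\frac1{|B_r|}\iint_{\{|x-y|<r\}}(\delta v)^2\le c^2r^\alpha[v]^2
\end{equation}
with $c=c(d,\alpha,\lambda)$. Since $|m_rv|\le|B_r|^{-1/2}\|v\|$ pointwise, we get
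\[
 \|v\|_{L^2(S)}\le c\,r^{\alpha/2}[v]+\bigl(|S|/|B_r|\bigr)^{1/2}\|v\| .
\]
For (i), take $S=\Omega$ and $|B_r|=4|\Omega|$. For (ii), use (i) and choose
first $r$ and then $|S|$ small. Finally, $v\mapsto(m_rv)|_\Omega$ is an integral
operator with bounded kernel on $\Omega\times\Omega$, so it is Hilbert--Schmidt
on $L^2(\Omega)$. By \eqref{eq:mean}, $J$ is a norm limit of compact operators.
\end{proof}

\section{Weak maximum principle and Fredholm alternative}\label{sec:main}

\subsection{Weak maximum principle}

The last hypothesis of \cite{FKV} is a gap between $|k_a|$ and $k_s$: for some
$D>1$,
\begin{equation}\label{eq:G}\tag{G}
 |k_a|\le D^{-1}k_s\qquad\text{almost everywhere.}
\end{equation}
Equivalently, $k\ge\kappa k_s$ a.e., where $\kappa=1-D^{-1}>0$. The case $u\in H$
of the next theorem contains \cite[Theorem 4.1]{FKV}.

\begin{thm}\label{thm:max}
Assume \eqref{eq:L}, \eqref{eq:K}, \eqref{eq:E} and \eqref{eq:G}. Let $u\in V$
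satisfy $u\le0$ a.e.\ on $\complement\Omega$ and $\cE(u,\varphi)\le0$ for all
nonnegative $\varphi\in H$. Then $u\le0$ a.e.\ in $\Omega$.
\end{thm}

\begin{proof}
Suppose that $M=\esssup u\in(0,\infty]$. After a change on a null set, $u\le M$
everywhere and $u\le0$ on $\complement\Omega$. For $0<t<M$ put
\[
 v=(u-t)^+,\qquad S_t=\{t<u<M\}\subset\Omega .
\]
Since $|\delta v|\le|\delta u|$, we have $v\in H$. Also $v\neq0$, so $[v]>0$ by
Lemma \ref{lem:compact}(i).

We apply Lemma \ref{lem:ordered} with $\varphi=v$. If $(x,y)\in P$ and
$v(y)\neq0$, then
\[
 t<u(y)<u(x)\le M,
\]
so that $y\in S_t$ and $\delta u=\delta v$. Thus $\cE(u,v)\le0$, together with
\eqref{eq:csa} for $w=v\mathbf 1_{S_t}$, gives
\begin{equation}\label{eq:key}
 \iint_P\delta u\,\delta v\,k
 \le2\iint|\delta v|\,(v\mathbf 1_{S_t})(y)\,|k_a|
 \le2\sqrt A\,[v]\,\|v\|_{L^2(S_t)} .
\end{equation}
On $P$ we have $\delta u\ge\delta v\ge0$, and $P$ contains every pair with
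$\delta v>0$. By \eqref{eq:G}, the left-hand side of \eqref{eq:key} is therefore
at least $\kappa\iint_P(\delta v)^2k_s=\frac\kappa2[v]^2$. Hence
\[
 \kappa\,[v]\le4\sqrt A\,\|v\|_{L^2(S_t)} .
\]
As $t\nearrow M$, the sets $S_t$ decrease to the empty set, whether or not $M$ is
finite. So $|S_t|\to0$, and the last inequality contradicts Lemma
\ref{lem:compact}(ii) with $\eps=\kappa/(8\sqrt A)$.
\end{proof}

\subsection{Fredholm alternative}

We can now prove \cite[Theorem 4.4]{FKV}.

\begin{thm}\label{thm:fredholm}
Let $\Omega\subset\R^d$ be open and bounded, and assume \eqref{eq:L},
\eqref{eq:K}, \eqref{eq:E} and \eqref{eq:G}. For all $f\in H^*$ and $g\in V$,
problem \eqref{eq:D} has exactly one solution $u\in V$. It satisfies
\begin{equation}\label{eq:energy}
 [u]_\Omega^2\le C\Bigl(\|f\|_*^2+\|g\|^2_{L^2(\Omega)}+[g]_\Omega^2
 +\|u\|^2_{L^2(\Omega)}\Bigr),
\end{equation}
where $C$ depends only on $A$.
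\end{thm}

\begin{proof}
\textbf{Step 1: Existence and uniqueness.}
By Lemma \ref{lem:compact}(i), the scalar product
$[w,\varphi]=\iint\delta w\,\delta\varphi\,k_s$ induces an equivalent norm on
$H$. We use it in this step. By \eqref{eq:csa}, the formula
\[
 (Bw,\psi)_{L^2(\Omega)}=\iint\delta w\,\psi(x)\,k_a,\qquad \psi\in L^2(\Omega),
\]
defines a bounded operator $B\colon H\to L^2(\Omega)$. Then \eqref{eq:form} reads
\[
 \cE(w,\varphi)=[Tw,\varphi]\quad\text{for }w,\varphi\in H,
 \qquad\text{where }T=\tfrac12I+J^*B .
\]
The operator $J^*B$ is compact by Lemma \ref{lem:compact}(iii). If $Tw=0$, then
Theorem \ref{thm:max} applies to $w$ and to $-w$, so $w=0$. By the Fredholm
alternative, $T$ is invertible. Since $f-\cE(g,\cdot)\in H^*$, the Riesz
representation theorem yields exactly one $w\in H$ with
$\cE(w,\cdot)=f-\cE(g,\cdot)$ on $H$. This says that $u=g+w$ is the unique
solution of \eqref{eq:D}.

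\smallskip
\noindent\textbf{Step 2: The estimate.}
Put $a=\|f\|_*+[g]_\Omega+\|w\|$. From $\cE(w,w)=\langle f,w\rangle-\cE(g,w)$,
\eqref{eq:csa} and \eqref{eq:css} we obtain
\begin{align*}
 \tfrac12[w]^2
 &\le\|f\|_*\bigl([w]+\|w\|\bigr)+[g]_\Omega[w]
 +\sqrt A\,\bigl([g]_\Omega+[w]\bigr)\|w\|\\
 &\le(1+\sqrt A)\bigl(a[w]+a^2\bigr).
\end{align*}
Hence $[w]\le C(A)\,a$. Since $[u]_\Omega\le[g]_\Omega+[w]$ and
$\|w\|\le\|u\|_{L^2(\Omega)}+\|g\|_{L^2(\Omega)}$, this proves \eqref{eq:energy}.
\end{proof}

\section{Examples of kernels}\label{sec:examples}

Condition \eqref{eq:G} was used only once, after \eqref{eq:key}. We now determine
what can replace it. A local, integrated version of \eqref{eq:G} appears in
\cite{KW1}, where it is also observed to be redundant in many cases.

Call a measurable set $N\subset\Omega$ \emph{absorbing} if $|N|>0$ and $k=0$
a.e.\ on $N\times\complement N$.

\begin{prop}\label{prop:sharp}
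Assume \eqref{eq:L}, \eqref{eq:K} and \eqref{eq:E}. The weak maximum principle,
as stated in Theorem \ref{thm:max}, holds if and only if there is no absorbing
set. In that case the conclusions of Theorem \ref{thm:fredholm} hold as well.
\end{prop}

\begin{proof}
Let $N$ be absorbing. On $N\times\complement N$ we have $k_a=-k_s$, so
\eqref{eq:K} gives
\begin{equation}\label{eq:indicator}
 [\mathbf 1_N]^2=2\iint_{N\times\complement N}k_s\le2A|N| .
\end{equation}
Thus $\mathbf 1_N\in H$. By Lemma \ref{lem:ordered},
$\cE(\mathbf 1_N,\varphi)=-2\iint_{N\times\complement N}\varphi(y)k_s\le0$ for all
nonnegative $\varphi\in H$. So the maximum principle fails.

Conversely, suppose that it fails for $u$. We keep the notation of the proof of
Theorem \ref{thm:max} and show that $N=\{u=M\}$ is absorbing. On $P$ we have
$0\le\delta v\le v(x)$, so \eqref{eq:csa} yields
\[
 \iint_P\delta u\,\delta v\,k\ge\iint_P(\delta v)^2(k_s-|k_a|)
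 \ge\tfrac12[v]^2-\sqrt A\,[v]\,\|v\| .
\]
With \eqref{eq:key} this gives
$[v]\le6\sqrt A\,\|v\|\le6\sqrt A\,(\|v\|_{L^2(S_t)}+\|v\|_{L^2(N)})$. By Lemma
\ref{lem:compact}(ii), for $t$ near $M$ we get
\[
 0<[v]\le12\sqrt A\,\|v\|_{L^2(N)} .
\]
Hence $|N|>0$ and $M<\infty$. Since $v\le M-t$, the right-hand side of
\eqref{eq:key} is then at most $24A|\Omega|(M-t)^2$. Restricting the left-hand
side to $N\times\{u\le t\}$ and dividing by $M-t$, we find
\[
 \iint_{N\times\{u\le t\}}\bigl(M-u(y)\bigr)\,k\le24A|\Omega|\,(M-t).
\]
Let $t\nearrow M$. By monotone convergence, $k=0$ a.e.\ on $N\times\complement N$.

The last assertion holds because the proof of Theorem \ref{thm:fredholm} uses
\eqref{eq:G} only through the maximum principle.
\end{proof}

\begin{cor}\label{cor:drop}
Condition \eqref{eq:G} may be omitted from Theorems \ref{thm:max} and
\ref{thm:fredholm} in each of the following cases:
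\begin{enumerate}
\item[(i)] \eqref{eq:E} holds with $\alpha\ge1$;
\item[(ii)] $k>0$ a.e.\ on $\{|x-y|<\rho\}$ for some $\rho>0$.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that $N$ is absorbing. Put $R=\diam\Omega$ and
$\tau(h)=|\{x\in N:x+h\notin N\}|$. The function $\tau$ is subadditive and equals
$|N|$ for $|h|>R$. For $0<|h|\le R$, choose an integer $n$ with $R<n|h|\le2R$.
Then
\[
 \tau(h)\ge\frac{\tau(nh)}n\ge\frac{|N|}{2R}\,|h| .
\]
In case (i) it follows that
\[
 \iint_{N\times\complement N}|x-y|^{-d-\alpha}
 =\int_{\R^d}\tau(h)\,|h|^{-d-\alpha}\dd h=\infty,
\]
which contradicts \eqref{eq:E} and \eqref{eq:indicator}. In case (ii), the set of
pairs in $N\times\complement N$ with $|x-y|<\rho$ has measure
$\int_{B_\rho}\tau>0$. On this set $k$ would be a.e.\ both zero and positive.
\end{proof}

\begin{example}
Let $\alpha\in(0,2)$ and $\gamma>\alpha/2$, and let
$\sigma\colon\R^d\times\R^d\to[-1,1]$ be measurable and antisymmetric. Put
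\[
 k(x,y)=\bigl(1+\sigma(x,y)\,(1\wedge|x-y|^\gamma)\bigr)\,|x-y|^{-d-\alpha}.
\]
Then $k_s=|x-y|^{-d-\alpha}$ and
$k_a^2/k_s\le(1\wedge|x-y|^{2\gamma})\,|x-y|^{-d-\alpha}$. So \eqref{eq:L},
\eqref{eq:K} and \eqref{eq:E} hold, and $k>0$ for $|x-y|<1$. By Corollary
\ref{cor:drop}, problem \eqref{eq:D} is uniquely solvable for every such
$\sigma$. If $|\sigma|=1$ a.e., then \eqref{eq:G} fails.
\end{example}

\subsection*{Index of conditions}
Condition \eqref{eq:L} is on p.~\pageref{eq:L}, \eqref{eq:K} on
p.~\pageref{eq:K}, \eqref{eq:E} on p.~\pageref{eq:E}, and \eqref{eq:G} on
p.~\pageref{eq:G}. The first three have the same names in \cite{FKV}, and the
last is (4.1) there.

\begin{thebibliography}{99}

\bibitem{Br}
H.~Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential
Equations}, Springer, 2011.

\bibitem{CMS}
A.~Casado-S\'anchez, M.~Molina-Becerra and A.~Su\'arez, \emph{A characterization
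of the strong maximum principle for non-symmetric nonlocal operators on measure
spaces}, arXiv:2612.36833.

\bibitem{FKV}
M.~Felsinger, M.~Kassmann and P.~Voigt, \emph{The Dirichlet problem for nonlocal
operators}, Math. Z. \textbf{279} (2015), 779--809. Numbers of statements and
equations refer to arXiv:1309.5028.

\bibitem{FHV}
L.~Frerick, J.~Huschens and M.~Vu, \emph{Nonlocal boundary value problems
governed by symmetric nonlocal operators}, arXiv:2601.19872.

\bibitem{FU}
M.~Fukushima and T.~Uemura, \emph{Jump-type Hunt processes generated by lower
bounded semi-Dirichlet forms}, Ann. Probab. \textbf{40} (2012), 858--889.

\bibitem{GT}
D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of
Second Order}, 2nd ed., Springer, 1983.

\bibitem{GH}
F.~Grube and T.~Hensiek, \emph{Maximum principle for stable operators},
arXiv:2206.15315.

\bibitem{KW1}
M.~Kassmann and M.~Weidner, \emph{Nonlocal operators related to nonsymmetric
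forms I: H\"older estimates}, arXiv:2203.07418.

\bibitem{KW2}
M.~Kassmann and M.~Weidner, \emph{Nonlocal operators related to nonsymmetric
forms II: Harnack inequalities}, Anal. PDE \textbf{17} (2024), 3189--3249.

\bibitem{Ru}
A.~Rutkowski, \emph{The Dirichlet problem for nonlocal L\'evy-type operators},
Publ. Mat. \textbf{62} (2018), 213--251.

\bibitem{SW}
R.~L.~Schilling and J.~Wang, \emph{Lower bounded semi-Dirichlet forms associated
with L\'evy type operators}, arXiv:1108.3499.

\end{thebibliography}

\end{document}
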